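# Critical exponents and multifractality of the class C Anderson transition near six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper critical dimension $d_u$ of the Anderson transition in the Bogoliubov–de Gennes (BdG) classes has been suggested to be infinite, on the basis of resummed $2+\epsilon$ expansions. For class C, a cubic field theory points instead to $d_u=6$, but it describes only a few averaged correlators and gives no access to general moments of the wave functions. We derive this field theory from a class C Hamiltonian and combine it with a renormalization group for zero-energy resonances. This yields the multifractal spectrum in $d=6-\epsilon$ dimensions to leading order. The spectrum is not parabolic, and its anomalous part is of order $\sqrt\epsilon$, although the localization length exponent $\nu$ has an ordinary expansion in $\epsilon$. Above six dimensions all moments of the local density of states have mean-field exponents, so $d_u=6$ holds for the wave-function statistics as well. We also obtain $\nu$ to order $\epsilon^4$. Resummation gives $\nu\approx0.583$ in five dimensions and $\nu\approx0.716$ in four, with no assumption about infinite dimension.

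## I. Introduction

The critical behavior at an Anderson transition depends on the dimension $d$ and on the symmetry class [1,2]. Near $d=2$ it can be calculated from the nonlinear sigma model. In high dimensions much less is known. For the Wigner–Dyson classes $d_u$ is generally thought to be infinite [3], and the nature of that limit is still under study [4].

Wang, Pan, Slevin and Ohtsuki [5] estimated $\nu$ for the BdG classes in three and four dimensions. They resummed the sigma-model $\beta$-functions under the condition that $\nu\to1/2$ as $d\to\infty$, noting that this condition needs justification. The agreement with their simulations led them to suggest $d_u=\infty$ for these classes.

For class C there are two other proposals. The value $d_u=4$ is quoted in Ref. [6]. Senthil, and Nahum and Chalker [7], argued for $d_u=6$. They used the $CP^{1|1}$ description that underlies the mapping of class C networks to classical loops [8], and its soft-spin version has a cubic term. Low orders of the $6-\epsilon$ expansion are discussed in Ref. [7]. The renormalization of cubic theories with $SU(N)$ symmetry is known to four loops [9].

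That argument reaches only part of the problem. At criticality the moments of the local density of states (LDOS) scale with the length $L$ as

$$\langle\rho^q\rangle\propto L^{-x_q},\qquad \Delta_q=x_q-qx_1, \tag{1}$$

where $\Delta_q$ are the multifractal exponents. The loop mapping determines $x_q$ only for $q=1,2,3$ [10], and symmetry adds the relation $x_q=x_{3-q}$ [11]. General moments and the typical LDOS belong to the noncompact sector of the sigma model, and noncompactness is the reason given in Ref. [5] for expecting $d_u=\infty$. To our knowledge, $\Delta_q$ has not been calculated for class C in high dimensions.

In this paper we calculate it. Our main result, in $d=6-\epsilon$ and for $q<3/2$, is

$$\boxed{\;\Delta_q\simeq\frac54\sqrt{\frac{2\epsilon}{19}}\;\frac{q(1-q)\,\Gamma(\tfrac32-q)}{\Gamma(2-q)}\;} \tag{2}$$

The symmetry relation gives the rest of the spectrum. For $d>6$ we find $\Delta_q=0$ for all $q<3/2$. We also obtain $\nu$ to four loops. These are perturbative renormalization group (RG) results with an explicit small parameter, not mathematical theorems, and they concern class C only.

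Section II introduces the model and derives its field theory. Section III gives the expansion of $\nu$. Section IV derives Eq. (2) and tests the method in two independent ways. Section V compares with earlier estimates, and Sec. VI discusses the other BdG classes.

## II. Model and field theory

### A. Hamiltonian and mean-field limit

We identify quaternions with matrices $v=v_0+i\mathbf v\cdot\boldsymbol\sigma$. A Hamiltonian $H$ has the class C symmetry when $A=iH$ is anti-Hermitian with quaternion entries. On $\mathbb Z^d$ we take

$$A_{xy}=r_x\delta_{xy}+\frac{X_{xy}-\bar X_{yx}}{\sqrt2}. \tag{3}$$

The $r_x$ are independent imaginary quaternions, that is, three-vectors. Their density $p(r)$ is smooth, isotropic and rapidly decaying, with $p_0=p(0)>0$. The $X_{xy}$ are independent isotropic Gaussian quaternions with $\langle|X_{xy}|^2\rangle=J_{xy}$. The kernel $J_{xy}$ is positive definite and has a range $W\gg1$, with Fourier transform $J(k)=J(1-W^2k^2+\dots)$.

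Let $G=(h+A)^{-1}$. The zero-energy LDOS with broadening $h$ is $\rho_x=\operatorname{Re}G_{xx}/\pi$. The Schur complement formula gives

$$\pi\rho_x=\frac{y_x}{y_x^2+|r_x+s_x|^2},\qquad y_x=h+h\sum_z|\psi_x^z|^2 . \tag{4}$$

Here $\psi^z_x=\sum_lA_{xl}G^{(x)}_{lz}$ is the amplitude incident on $x$ from a source at $z$, and $G^{(x)}$ is the resolvent with site $x$ removed. The imaginary quaternion $s_x$ is a level shift. Both $y_x$ and $s_x$ are independent of $r_x$.

For $W\to\infty$, $s_x$ vanishes and $y_x$ is self-averaging, with $y=h+JyF(y)$. The function $F$ is

$$F(y)=\int\frac{d^3r\,p(r)}{y^2+r^2}=\chi-2\pi^2p_0\,y+O(y^2), \tag{5}$$

where $\chi=\langle|r|^{-2}\rangle$ is finite because $r$ has three components. With $t=1-J\chi$ this becomes

$$ty+2\pi^2p_0Jy^2=h. \tag{6}$$

There is thus a transition at $t=0$. The nonlinear term comes from resonant sites, those with $|r|\lesssim y$.

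### B. Supersymmetric action

We write $\langle\det(h_F+A)/\det(h_B+A)\rangle$ as an integral over one bosonic and one fermionic two-spinor per site. The average over $X$ is quadratic in the eight spin-singlet bilinears, which form the adjoint representation of $osp(2|2)\cong sl(2|1)$. A Hubbard–Stratonovich transformation with a supertraceless matrix $\Phi_x$ gives

$$S=\tfrac12\sum_{xy}(J^{-1})_{xy}\operatorname{str}\Phi_x\Phi_y-\sum_x\ln z(\Phi_x). \tag{7}$$

The sources $h_{B,F}$ shift the argument of $z$.

The single-site integral $z$ is invariant, so it is fixed by its values on $\Phi=\operatorname{diag}(y_B+y_F,\;y_B-y_F\,|\,2y_B)$. For $\operatorname{Re}y_B>0$,

$$z=\Big\langle\frac{y_F^2+r^2}{y_B^2+r^2}\Big\rangle=1+(y_F^2-y_B^2)F(y_B). \tag{8}$$

On these matrices $\operatorname{str}\Phi^2=2(y_F^2-y_B^2)$ and $\operatorname{str}\Phi^3=6y_B(y_F^2-y_B^2)$. The saddle point $y_B=y_F$ reproduces Eq. (6). Inserting Eq. (5),

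$$\ln z=\frac\chi2\operatorname{str}\Phi^2-\frac{\pi^2p_0}{3}\operatorname{str}\Phi^3+O(\Phi^4). \tag{9}$$

In terms of $\phi=(W^2/J)^{1/2}\Phi$, the long-wavelength action is

$$S=\int d^dx\,\operatorname{str}\Big[\tfrac12(\nabla\phi)^2+\frac{t}{2W^2}\phi^2+\frac b6\phi^3\Big],\qquad b=2\pi^2p_0\Big(\frac{J}{W^2}\Big)^{3/2}. \tag{10}$$

The omitted terms are irrelevant near $d=6$. At the cutoff length $W$, the dimensionless coupling $b^2W^{6-d}\propto W^{-d}$ is small.

Equation (10) has the form proposed in Ref. [7]. What the derivation adds is the value of $b$: the cubic coupling measures the density of zero-energy resonances. Section IV depends on this identification.

The bare propagator of $\Phi$ is $C(k)=[J(k)^{-1}-\chi]^{-1}$. At $t=0$ in six dimensions,

$$C(R)=\frac{c}{R^4},\qquad c=\frac{J}{4\pi^3W^2},\qquad p_0c^{3/2}=\frac{b}{16\pi^{13/2}}. \tag{11}$$

## III. Expansion of $\nu$ in $6-\epsilon$ dimensions

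We define $\nu$ by the decay length of $\langle|G_{xy}|^2\rangle$, which is a two-point function of $\phi$. Every closed index loop gives $\operatorname{str}1=1$, so the Feynman rules are those of the $SU(N)$ adjoint theory at $N=1$.

With $\phi=\sqrt2\phi^aT^a$, the vertex is $(g/6)d_{abc}\phi^a\phi^b\phi^c$ with $g=b/\sqrt2$. The first two group invariants are $T_2=(N^2-4)/N=-3$ and $T_3=(N^2-12)/2N=-11/2$. We use the dimensionless running coupling

$$a=\frac{g^2}{(4\pi)^3}=\frac{b^2}{128\pi^3}. \tag{12}$$

We take the four-loop $SU(N)$ functions from Sec. 3 of Ref. [9], whose $g^2$ is our $-a$ and whose $\epsilon$ is half of ours. Setting $N=1$ gives

$$\begin{aligned}
\frac{da}{d\ln L}&=a\Big[\epsilon-\tfrac{19}2a+\tfrac{541}8a^2-1284.101a^3+35605.48a^4\Big],\\
\nu^{-1}&=2-\tfrac52a+\tfrac{59}4a^2-258.4225a^3+6760.33a^4,\\
\eta&=-\tfrac12a+\tfrac{11}8a^2-9.44451a^3+111.063a^4 .
\end{aligned} \tag{13}$$

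For $d>6$ the coupling flows to zero and $\nu=1/2$. For $d<6$ there is a stable fixed point at real $b$. With $e=2\epsilon/19$, it lies at

$$a_*=e+7.11842e^2-33.8247e^3+740.533e^4 . \tag{14}$$

Substitution gives, to order $\epsilon^4$,

$$\begin{aligned}
\nu^{-1}&=2-\tfrac5{19}\epsilon-\tfrac{463}{13718}\epsilon^2+0.042143\epsilon^3-0.105598\epsilon^4,\\
\eta&=-\tfrac1{19}\epsilon-\tfrac{166}{6859}\epsilon^2+0.031542\epsilon^3-0.059452\epsilon^4 .
\end{aligned} \tag{15}$$

The mean LDOS has the exponent $x_1=(d-2+\eta)/2$. In exactly six dimensions $a\simeq2/(19\ln L)$, and hence $\xi\propto|t|^{-1/2}\,|\ln|t||^{5/38}$.

We resum $\nu^{-1}$ in three ways.

1. The $[3/1]$ Padé approximant replaces the last two terms by $0.042143\epsilon^3/(1+2.5057\epsilon)$.
2. The $[3/1]$ Borel–Padé approximant replaces them by
$$\frac{0.042143\,\epsilon^3}{6}\int_0^\infty\frac{s^3e^{-s}\,ds}{1+0.62642\,\epsilon s}.$$
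3. The $[2/2]$ Padé approximant is
$$\nu^{-1}=2-\epsilon\,\frac{0.263158+0.66233\epsilon}{1+2.3886\epsilon-0.1462\epsilon^2}.$$

The resulting values are listed in Sec. V.

## IV. Multifractal spectrum

### A. Reduction to moments of $y$

We first average Eq. (4) over $r_x$. As $y\to0$,

$$\int d^3r\,p(r-s)\Big(\frac{y}{y^2+r^2}\Big)^q\simeq
\begin{cases}y^q\int d^3r\,p(r-s)\,|r|^{-2q},& q<\tfrac32,\\[2pt]
y^{3-q}\,p(s)\int d^3v\,(1+v^2)^{-q},& q>\tfrac32 .\end{cases} \tag{16}$$

Thus $\langle\rho^q\rangle$ scales as $\langle y^{\min(q,3-q)}\rangle$, in agreement with the symmetry of Ref. [11]. It is enough to calculate

$$M_q=\frac{\langle y^q\rangle}{\langle y\rangle^q}\propto L^{-\Delta_q},\qquad q<\tfrac32 . \tag{17}$$

The method is a resonance RG of the kind introduced by Levitov [12] and applied to power-law random matrices in Refs. [13,14]. In those models the power-law hopping is put in by hand, and its strength is a free parameter. Here it is generated by the critical mode, and its strength is fixed by Eq. (14).

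### B. Effective model at a cutoff

We fix an observation site $x$ and work at criticality. The other sites are eliminated in order of decreasing $|r_j|$. Let $V_{lm}$ be the current hopping amplitudes and $\psi_l$ the amplitude fed to site $l$ from a source through the eliminated sites. Removing site $j$ gives

$$V_{lm}\to V_{lm}-V_{lj}r_j^{-1}V_{jm},\qquad \psi_l\to\psi_l-V_{lj}r_j^{-1}\psi_j . \tag{18}$$

For $l=m$ the same formula shifts $r_l$. Equation (18) is exact apart from the broadening of $r_j$, which is negligible while $|r_j|\gg y$. The flow ends at $|r_j|\sim y$, which defines the length $L$ in Eq. (17).

Suppose that all sites with $|r|>\kappa$ have been removed. The ensemble is invariant under $A_{lm}\to e_lA_{lm}\bar e_m$ for arbitrary unit quaternions $e_l$. Amplitudes on different bonds are therefore isotropic and uncorrelated. Each is a sum over many paths and is Gaussian, up to the corrections treated in Sec. IV C. Its variance is the ladder sum over the eliminated sites,

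$$C_\kappa(k)=\big[J(k)^{-1}-\chi+4\pi p_0\kappa\big]^{-1}. \tag{19}$$

The remaining sites again form a model of type (3), with $J$ replaced by $C_\kappa$ and with $p$ cut off at $\kappa$. Its action is again Eq. (10), so its value of $b$ is, to leading order, the running coupling of Sec. III.

Two lengths appear. Hopping and on-site terms are comparable at the distance $R_\kappa$ defined by $C(R_\kappa)=\kappa^2$. The variance (19) follows the power law (11) out to $\xi_\kappa=(4\pi p_0\kappa J/W^2)^{-1/2}$. In six dimensions Eq. (11) gives

$$p_0\kappa^3R_\kappa^6\sim b,\qquad (R_\kappa/\xi_\kappa)^2\sim b. \tag{20}$$

The first quantity is the number of remaining sites within $R_\kappa$ of a given point. The resonances are therefore dilute, and the expansion parameter is $b\propto\sqrt a$.

### C. One step of the flow

Now lower the cutoff by $d\kappa$. Let $j$ be a site in this shell, and put $u=V_{xj}r_j^{-1}$. By Eq. (18), the couplings of $x$ to distant sites $m$ become $V_{xm}-uV_{jm}$, and its incident amplitudes become $\psi_x-u\psi_j$.

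Seen from $m$ or from the sources, $x$ and $j$ are at the same place. Hence $(V_{x\cdot},\psi_x)$ and $(V_{j\cdot},\psi_j)$ are independent Gaussian vectors with the same covariance. Their combination has the distribution of $\sqrt{1+|u|^2}\,(V_{x\cdot},\psi_x)$. Since $y_x$ is a quadratic form in this vector,

$$y_x\to(1+|u|^2)\,y_x\quad\text{in distribution.} \tag{21}$$

Any remaining site near a shell site acquires a factor of the same kind. We remove the factor, relative to its mean, by rescaling the basis vector of that site. This restores the common covariance. For $x$ it leaves an overall random multiplier of $y_x$. For the other sites it rescales $r$, an effect that is absorbed in the running $p_0$.

Successive shells contain different sites, so their multipliers are independent. The shell sites form a Poisson process of density $4\pi p_0\kappa^2d\kappa$. To first order in $d\kappa$,

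$$d\ln M_q=4\pi p_0\kappa^2d\kappa\sum_j\Big\langle\Big(1+\frac{|V_{xj}|^2}{\kappa^2}\Big)^q-1-q\frac{|V_{xj}|^2}{\kappa^2}\Big\rangle . \tag{22}$$

The last term comes from the denominator of $M_q$. It removes the ladder contribution, which is already contained in $C_\kappa$.

In six dimensions the summand decays as $R^{-8}$ at large distance $R=|x-j|$. At small distance it grows as $R^{-4\max(q,1)}$. For $q<3/2$ the sum therefore converges and is dominated by $R\sim R_\kappa$. This justifies treating later, more distant sites as in Eq. (21).

Four effects have been neglected.

1. A second remaining site may lie within $R_\kappa$ of $x$. By Eq. (20) this is a relative correction of order $b$.
2. The amplitudes are not exactly Gaussian. Eliminated sites near either end of a bond give the factors that were just extracted. The other sites give a relative fourth cumulant of order $p_0R_\kappa^6\,\kappa^4\int_\kappa d^3r/r^4\sim b$.
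3. $C_\kappa$ departs from the power law. The relative correction is $(R_\kappa/\xi_\kappa)^2\sim b$, up to a logarithm.
4. Site $j$ changes $s_x$ by $\kappa|u|^2$. This affects Eq. (16) only for $|u|\gtrsim\kappa^{-1/2}$. That region contributes a fraction $\kappa^{3/2-q}$ of Eq. (22) when $1<q<3/2$, and less for smaller $q$.

Equation (22) is thus the leading order in $b$.

### D. Evaluation

We integrate Eq. (22) over $\kappa$ at fixed $j$, substituting $u=|V_{xj}|/\kappa$. This gives

$$\ln M_q=4\pi p_0\,I(q)\sum_j\langle|V_{xj}|^3\rangle,\qquad I(q)=\int_0^\infty\frac{du}{u^4}\big[(1+u^2)^q-1-qu^2\big]. \tag{23}$$

At distance $R$ the integral is dominated by $\kappa\sim C(R)^{1/2}$, so the running coupling is to be taken at the scale $R$.

To evaluate $I(q)$, put $v=u^2$ and integrate by parts twice:

$$I(q)=\tfrac23q(q-1)\int_0^\infty v^{-1/2}(1+v)^{q-2}dv=-\frac{2\sqrt\pi}{3}f(q),\qquad f(q)=\frac{q(1-q)\Gamma(\frac32-q)}{\Gamma(2-q)}. \tag{24}$$

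For a Gaussian quaternion of variance $C$, the variable $2|V|^2/C$ has the density $ve^{-v}$. Hence

$$\langle|V|^3\rangle=\Gamma(\tfrac72)\Big(\frac C2\Big)^{3/2}=\frac{15\sqrt\pi}{16\sqrt2}\,C^{3/2}. \tag{25}$$

At leading order we may evaluate the spatial sum in six dimensions, where $\sum_j\to\pi^3\int R^5dR$ and the integral is logarithmic. Using Eqs. (11) and (12),

$$\frac{d\ln M_q}{d\ln L}=4\pi^4p_0c^{3/2}\,\frac{15\sqrt\pi}{16\sqrt2}\,I(q)=-\frac{5\,b}{32\sqrt2\,\pi^{3/2}}\,f(q)=-\frac54\sqrt a\,f(q). \tag{26}$$

There are three cases.

**Below six dimensions.** Setting $a=a_*\simeq2\epsilon/19$ gives Eq. (2). The relative corrections are of order $\sqrt\epsilon$, up to logarithms. For $q>3/2$,

$$\Delta_q=(3-2q)x_1+\Delta_{3-q}. \tag{27}$$

In particular $\Delta_2=-x_1$ and $\Delta_3=-3x_1$, the relations found from the loop mapping [10].

Equation (2) holds at fixed $q\ne3/2$ as $\epsilon\to0$. It fails for $|q-3/2|\lesssim\epsilon^{1/4}$, where its slope is no longer small. We have not resolved this window.

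The usual multifractal indices are

$$\alpha_0-d=\Delta_q'\big|_{q=0}\simeq0.359\sqrt\epsilon,\qquad d-\alpha_1=-\Delta_q'\big|_{q=1}\simeq0.719\sqrt\epsilon . \tag{28}$$

The second is exactly twice the first at this order, whereas a parabolic spectrum would make them equal.

In the metal, the mean LDOS vanishes as $|t|^\beta$ and the typical LDOS as $|t|^{\beta_{\rm typ}}$, with

$$\beta=\nu x_1\simeq1-\frac{5\epsilon}{38},\qquad\beta_{\rm typ}=\nu(x_1+\alpha_0-d)\simeq1+\frac{5\sqrt\pi}{16}\sqrt{\frac{2\epsilon}{19}} . \tag{29}$$

**In six dimensions.** With $a\simeq2/(19\ln L)$, Eq. (26) integrates to

$$\ln M_q\simeq-\frac52\,f(q)\sqrt{\frac{2\ln L}{19}} . \tag{30}$$

The normalized moments vary more slowly than any power of $L$, but faster than any power of $\ln L$.

**Above six dimensions.** The sum in Eq. (23) behaves as $\int d^dR\,R^{-3(d-2)/2}$ and converges. Hence $M_q$ has a finite limit for $q<3/2$. Equations (6) and (16) then give, at criticality,

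$$\langle\rho^q\rangle\propto h^{\min(q,\,3-q)/2}, \tag{31}$$

and $\beta_{\rm typ}=\beta=1$. These exponents do not depend on $d$. Six is therefore the upper critical dimension for the whole LDOS distribution.

### E. Two checks

Equation (2) relies on the resonance model and the action (10) having the same coupling. This can be tested directly.

**No flow of the coupling at first order.** Equation (13) says that $b$ changes only at relative order $b^2$. The resonance RG has terms of order $b$, so they must cancel in the flow of $p_0$.

Consider a remaining site next to a shell site. Its $r$ is shifted by an amount of modulus $\kappa u^2$, and then divided by $1+u^2$. To end at $r=0$ it must start at $|r|=\kappa u^2$, which lies below the cutoff only if $u<1$. The Jacobian of the rescaling is $(1+u^2)^3$. Its mean linear part, $3u^2$, is already accounted for in $C_\kappa$.

As in Eq. (23), the values of $u$ have the measure $u^{-4}du$. The change of $p_0$ is therefore proportional to

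$$\int_0^\infty\frac{du}{u^4}\Big[(1+u^2)^3\theta(1-u)-1-3u^2\Big]=\Big(3+\frac13\Big)-\Big(\frac13+3\Big)=0, \tag{32}$$

as required.

**The one-loop self-energy.** Two sites coupled by $V$, with $v=|V|^2$, have at $h=0$

$$|G_{jk}|^2=\frac{v}{|r_j|^2\,|r_k+\bar Vr_j^{-1}V|^2}. \tag{33}$$

Define $U(\alpha)=\int d^3r\,p(r)/|r+\alpha|^2$, which depends only on $|\alpha|$ and has $U(0)=\chi$. We average over $r_k$, and then over $r_j$ with the substitution $\alpha=v/|r_j|$:

$$\langle|G_{jk}|^2\rangle_r=\chi^2v+4\pi p_0v^2\int_0^\infty\frac{U(\alpha)-\chi}{\alpha^2}\,d\alpha+o(v^2). \tag{34}$$

In Fourier space,

$$U(\alpha)=\int\frac{d^3k}{(2\pi)^3}\,\hat p(k)\,\frac{2\pi^2}{k}\,\frac{\sin k\alpha}{k\alpha},\qquad\int_0^\infty\frac{d\alpha}{\alpha^2}\Big(\frac{\sin k\alpha}{k\alpha}-1\Big)=-\frac{\pi k}{4}.$$

The integral in Eq. (34) is therefore $-\pi^3p_0/2$. The term $\chi^2v$ belongs to the ladder. Since $\langle v^2\rangle=\frac32C^2$, the irreducible part is

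$$\Pi(R)=-3\pi^4p_0^2\,C(R)^2. \tag{35}$$

In the field theory, Eq. (9) gives the vertex $g_\Phi=\sqrt2\pi^2p_0$. The one-loop bubble is $\frac12g_\Phi^2T_2C^2=\pi^4p_0^2T_2C^2$. The two expressions agree for $T_2=-3$, which is the $N=1$ value.

A calculation with $2\times2$ quaternion matrices thus reproduces the supersymmetric diagram, including its sign and normalization. This confirms the conversion between $p_0$ and $a$ that fixes the prefactor in Eq. (2).

## V. Comparison with earlier results

**Table I.** The exponent $\nu$ for class C. The first three columns of values follow from Eq. (15). The next two are the $[0,4]$ Borel–Padé estimates of Ref. [5] for two imposed values of $\nu_\infty=\lim_{d\to\infty}\nu$.

| $d$ | Padé $[3/1]$ | Padé $[2/2]$ | Borel–Padé $[3/1]$ | Ref. [5], $\nu_\infty=\frac12$ | Ref. [5], $\nu_\infty=1$ | Published simulation |
|---|---|---|---|---|---|---|
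| 5 | 0.583 | 0.583 | 0.583 | – | – | – |
| 4 | 0.717 | 0.720 | 0.712 | 0.714 | 1.122 | $0.72\pm0.02$ [5] |
| 3 | 0.961 | 0.986 | 0.935 | 1.056 | 1.446 | $0.9985\pm0.0015$ [6] |

We summarize our estimates as

$$\nu_{5\rm D}=0.583(1),\qquad\nu_{4\rm D}=0.716(5),\qquad\nu_{3\rm D}=0.96(3). \tag{36}$$

The brackets cover the spread of the three approximants and are not error bounds.

The four-dimensional value agrees with the simulation and involves no imposed limit. By contrast, the estimate of Ref. [5] changes by more than 50% between the two choices of $\nu_\infty$. Our results justify the choice $\nu_\infty=1/2$ for class C, but this value is reached already at $d=6$. The five-dimensional value is a prediction.

In three dimensions $\epsilon=3$ is large, and our approximants lie 1–6% below the simulation. The series for $\eta$ does worse. Its $[3/1]$ approximant gives $-0.25$, against about $-0.07$ from the fractal dimension measured in Ref. [6]. For the same reason, Eq. (2) should be used quantitatively only close to six dimensions.

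## VI. Summary and discussion

We have derived the critical behavior of a class C Hamiltonian near six dimensions, including its wave-function statistics. Above six dimensions $\nu=1/2$, and all LDOS moments follow Eq. (31). Below six dimensions $\nu$ is given by Eq. (15) and the multifractal spectrum by Eq. (2). For class C this replaces the suggestion $d_u=\infty$ of Ref. [5]. It also extends the value $d_u=6$ of Ref. [7] from the loop observables to general moments and to the typical LDOS.

The order $\sqrt\epsilon$ has a simple origin. A Feynman loop contains two cubic vertices and is of order $b^2$. A single resonance already changes the local intensity by a factor of order one, and it occurs with probability of order $b$ per logarithmic interval of length. Its contribution is proportional to $C^{3/2}$, so it appears at no finite order of an expansion in the propagator. It vanishes at $q=0$ and $q=1$, which is why the cubic theory by itself does not show it.

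The same counting distinguishes class C from the other BdG classes. Suppose that $m$ real parameters must be tuned to bring a local level to zero energy. Then $m=3$ in class C, $m=2$ in classes CI and DIII, and $m=1$ in class D. The resonance sum becomes $\int d^dR\,R^{-m(d-2)/2}$. It converges in high dimensions only for $m>2$, and then for $d>2m/(m-2)$. For $m\le2$ the constant $\chi$ also diverges, so the critical point of Eq. (6) does not exist. Our mechanism is therefore absent in classes CI, D and DIII, and their upper critical dimensions remain open.

The predictions can be tested in two ways. A five-dimensional network model, simulated through its loop representation, would test $\nu_{5\rm D}$. Moments of the LDOS in the model (3) at large $W$ would test the shape of $f(q)$ and the amplitude in Eq. (23), which has no adjustable parameter.
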